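# The spin structure of the nucleon at two loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the inelastic absorptive parts of both spin amplitudes of forward doubly virtual Compton scattering off the nucleon to fifth order in chiral perturbation theory, where two loops first appear. The sum rules then give the generalized forward spin polarizability $\gamma_0(Q^2)$ to this order, with one new constant per nucleon that drops out of the $Q^2$ dependence. At the photon point we obtain in closed form the double and single chiral logarithms of $\gamma_0$, and the double logarithm of the longitudinal–transverse polarizability $\delta_0$. The one- and two-pion cuts together satisfy the Gerasimov–Drell–Hearn sum rule at two loops.

## 1. Introduction and summary

Sum rules relate the spin structure functions of the nucleon to the low-energy expansion of forward doubly virtual Compton scattering (V²CS). Two coefficients of this expansion, $\gamma_0(Q^2)$ and $\delta_0(Q^2)$ (also called $\delta_{LT}$), have been measured at Jefferson Lab at virtualities low enough for chiral perturbation theory (CHPT) to apply [1]. Theory and data do not yet agree throughout.

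The third- and fourth-order terms were obtained in the heavy baryon scheme [2,3]. Bernard, Hemmert and Meißner [4] gave the Lorentz-invariant fourth-order calculation. They found large corrections of relative order $M^2/m^2$, where $M$ and $m$ are the pion and nucleon masses. They noted that two-loop graphs modify these terms, and evaluated a subset of fifth-order pole graphs for the neutron. Later work added the $\Delta(1232)$ [5,6], most completely at order $\epsilon^3+q^4$ [7]. All these complete calculations stop at one loop. We know of no complete fifth-order result.

We reach fifth order through unitarity. Obtaining chiral loops from photoabsorption cross sections goes back to L'vov [8]. Holstein, Pascalutsa and Vanderhaeghen [9] did so for $\gamma_0$ at one loop, and showed how logarithms follow from the low-energy expansion of a cross section. Dicus and Vega [10] tested the Gerasimov–Drell–Hearn (GDH) sum rule at two loops in QED. Our results are these:

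1. The absorptive parts of both spin amplitudes are complete to fifth order, for all energies and virtualities of chiral size, Eqs. (3.9), (3.10) and (3.13).
2. All genuine two-loop terms are isoscalar. The two-pion cut receives only $\pi^+\pi^-$ states and is proportional to $g_A^4$.
3. The difference $\gamma_0(Q^2)-\gamma_0(0)$ and all higher moments contain no new constants. The isovector correction has the closed form (4.2).
4. Equation (4.6) gives every nonanalytic fifth-order term of $\gamma_0^{p,n}(0)$.
5. Equation (4.9) gives the double logarithm of $\delta_0$. At the physical pion mass it is as large as the leading term.

The $\Delta$ enters only through low-energy constants (LECs), and we do not claim an improved fit to data. We have not determined the single logarithm of $\delta_0$. Results 3–5 use a standard assumption on mass singularities, stated in Section 2.2.

Section 2 sets up the sum rules, Section 3 derives the absorptive parts, and Section 4 extracts the polarizabilities. The appendices contain the loop amplitude, the Born terms and the GDH check.

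## 2. Basic formalism

### 2.1 Spin amplitudes and unitarity

We assume isospin symmetry and work in the nucleon rest frame, in the gauge $\epsilon^0=0$. The photon has energy $\nu$ and momentum $\vec k=k\hat z$, with $k^2=\nu^2+Q^2$. The spin-dependent forward amplitude is

$$
f=i(\vec\epsilon\,'^*\times\vec\epsilon\,)\cdot(f_\parallel\vec\sigma_\parallel+f_\perp\vec\sigma_\perp),\tag{2.1}
$$

where the labels refer to $\vec k$. In the notation of [4], $8\pi f_\parallel=\nu S_1-Q^2S_2/m$ and $8\pi f_\perp=\nu S_1+\nu^2S_2/m$.

Let $F$ be the pion decay constant and define $g$ by $g/F=g_{\pi N}/m$. In fifth-order terms $g$ may be replaced by $g_A$. We write $\Lambda=4\pi F$, $\mu=M/m$ and $\kappa_{s,v}=\kappa_p\pm\kappa_n$. Masses and couplings take their physical values at the given quark mass. We normalize the inelastic absorptive parts by

$$
{\rm Im}\,f_{\parallel,\perp}=\frac{e^2g^2}{32\pi^2F^2}\,R_{\parallel,\perp}.\tag{2.2}
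$$

Let $\mathcal M^j$ be the absorption amplitude for polarization along the axis $j$. Unitarity gives ${\rm Im}f^{ij}=\frac14\sum_X\delta(E_X-\nu)\mathcal M^{i\dagger}\mathcal M^j$. For $\mathcal M^j\propto\vec\sigma\cdot\vec A^j+ia^j$ with real $\vec A^j$ and $a^j$, the spin-dependent part of the product is

$$
i\vec\sigma\cdot\big(\vec A^i\times\vec A^j+\vec A^ia^j-a^i\vec A^j\big).\tag{2.3}
$$

Its $z$ component for $(i,j)=(x,y)$ gives $R_\parallel$. Its $x$ component for $(i,j)=(y,z)$ gives $R_\perp$.

### 2.2 Sum rules and the chiral limit

The polarizabilities are

$$
\{\gamma_0,\delta_0\}(Q^2)=\frac{e^2g^2}{16\pi^3F^2}\int\frac{d\nu}{\nu^4}\,\{R_\parallel,R_\perp\}(\nu,Q^2).\tag{2.4}
$$

We split the integral at an energy $N$ with $M,Q\ll N\ll m$. Below $N$ the chiral expansion applies. About the remainder we assume only the following.

**(H)** As $M,Q\to0$ at fixed $\nu$, $R_\parallel$ has a finite limit and $R_\perp$ grows at most like one logarithm. The same holds for their integrals over $\nu>N$.

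This is the usual counting of mass singularities. Soft pions give convergent integrals, so a singularity can come only from the collinear splitting $\gamma\to\pi^+\pi^-$. For a transverse photon the splitting amplitude behaves as $1/\theta$. Only its square is singular, and this square is independent of the photon helicity because pions have no spin. For a longitudinal photon the amplitude behaves as $1/\theta^2$, which gives one logarithm in the interference. Equations (4.4) and (4.8) confirm this behaviour at fifth order.

By (H), the region $\nu>N$ and the orders beyond the fifth add only a constant to $\gamma_0$, up to terms that vanish with $M$ and $Q$. This constant is the fifth-order Compton LEC. To $\delta_0$ they add at most a single logarithm.

## 3. Chiral expansion of the absorptive parts

### 3.1 Power counting and leading order

The one-pion amplitude starts at $O(p)$, and its square is the third-order absorptive part. Fifth order requires this amplitude to $O(p^3)$ and the two-pion amplitude at leading order. Three-pion states enter at seventh order. Thus

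$$
R=R^{B}+R^{1\pi}+R^{2\pi}.\tag{3.1}
$$

Here $R^B$ is the square of the relativistic pseudovector Born terms, with point couplings $g_{\pi N}$, $\kappa_p$, $\kappa_n$ and exact phase space. It is a one-loop quantity, given for real photons in [9]. It contains the third and fourth orders and the $1/m^2$ terms of the fifth.

The term $R^{1\pi}$ is the interference of the leading amplitude with the remaining $O(p^3)$ terms. Both it and $R^{2\pi}$ start at fifth order, so the nucleon can be treated as static, with

$$
H=\frac g{2F}\tau^a\vec\sigma\cdot\vec{\mathcal D}\pi^a+\frac1{4F^2}\epsilon^{abc}\tau^a\pi^b\dot\pi^c+O(\pi^3),\qquad
\vec{\mathcal D}\pi^a=\vec\nabla\pi^a+e\vec A\,\epsilon^{3ab}\pi^b .\tag{3.2}
$$

For an outgoing pion of energy $E$ and momentum $\vec q$, define

$$
\vec t=\vec q-\vec k,\qquad D=2E\nu+Q^2-2\vec q\cdot\vec k,\qquad \vec s=\frac{\vec k-2\vec q}{D},\qquad \vec B^j=\hat e_j+\vec t\,s_j .\tag{3.3}
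$$

Suppose this pion has isospin $a$ and absorbs the photon. The pion field equation then gives a simple rule for the leg $(c,\vec q\,')$ that leaves the nucleon. A leg without a gradient gets the factor $ie\epsilon^{3ca}s_j$. In a leg with a gradient, $\vec q\,'$ is replaced by $ie\epsilon^{3ca}\vec B^j$, which includes the Kroll–Ruderman term.

The leading amplitude is therefore $\mathcal M^j=(eg/2F)I^a\,\vec\sigma\cdot\vec B^j$, with $I^a=\epsilon^{3ca}\tau^c$. We need five averages over the direction of $\vec q$, all of them elementary:

$$
U=\Big\langle\frac{q_\perp^2}{D}\Big\rangle,\quad V=\Big\langle\frac{q_zq_\perp^2}{D}\Big\rangle,\quad W=kU-V,\quad X=\langle t_zs_z\rangle,\quad Y=\langle q_zt_zs_z\rangle .\tag{3.4}
$$

Equation (2.3) gives $R_\parallel=q(1-2U)$ and $R_\perp=q(1+X-U)$, taken at $E=\nu$. For real photons these reduce to $R_\parallel=2R_\perp=(M^2/\nu)\,{\rm arccosh}(\nu/M)$. Hence $\gamma_0=2\delta_0=e^2g^2/(96\pi^3F^2M^2)$, the known leading result.

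### 3.2 One-pion states

Only charged pions interfere with the leading amplitude. In units of $(eg/2F)I^a$, and with $\vec b=\vec k\times\vec\epsilon$, the $O(p^3)$ corrections for transverse and longitudinal photons are

$$
\begin{aligned}
\delta\mathcal M_T&=\alpha\,\vec\sigma\cdot\vec\epsilon+\beta\,\vec\sigma\cdot(\vec q\times\vec b)+i\eta\,\vec q\cdot\vec b+(G_\pi-1)\,\vec\sigma\cdot\vec t\ \vec s\cdot\vec\epsilon,\\
\delta\mathcal M_L&=\alpha_L\sigma_z+\beta_L\,\vec\sigma\cdot\vec q+(G_\pi-1)\,\vec\sigma\cdot\vec t\ s_z .
\end{aligned}\tag{3.5}
$$

Here $G_\pi(Q^2)$ is the one-loop pion form factor. The coefficients involve the loop function

$$
J(\omega;M^2)=\frac{\omega}{8\pi^2}\Big(1-\ln\frac{M^2}{\lambda^2}\Big)-\frac{\sqrt{M^2-\omega^2}}{4\pi^2}\arccos\frac{-\omega}{M},\tag{3.6}
$$

where $\lambda$ is the renormalization scale. Put $M_x^2=M^2+x(1-x)Q^2$ and $J_x^\pm=J(x\nu;M_x^2)\pm J(-x\nu;M_x^2)$. A prime denotes $\partial/\partial M^2$, and $\int$ denotes $\int_0^1dx$. Appendix A gives

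$$
\begin{aligned}
\alpha&=\frac{\nu}{2F^2}\Big[J_1^--\int J_x^-\Big]+\frac{d_\alpha\nu^2}{\Lambda^2}-\frac{Q^2r_A^2}{6},\\
\beta&=-\frac{g^2}{2F^2\nu}\int J_x^-+\frac{d_\beta}{\Lambda^2},\qquad
\eta=\frac{g^2}{2F^2\nu}\Big[\int J_x^++\frac M{4\pi}\Big]-\frac{d_\eta\tau_3}{\Lambda^2},\\
\alpha_L&=\alpha+k^2\Big[\frac{r_A^2}6+\frac{G_\pi-1}{Q^2}+\frac\nu{2F^2}\int x(2x-1)J_x^{-\prime}\Big],\\
\beta_L&=k\Big[\frac{r_\pi^2-r_1^2}{6}-\frac{g^2}{2F^2}\big(n(\nu,Q^2)-n(0,0)\big)\Big],\\
n(\nu,Q^2)&=\frac1\nu\int(2x-1)\Big[\frac52J_x^-+k^2x(1-x)J_x^{-\prime}\Big].
\end{aligned}\tag{3.7}
$$

The axial, pion and isovector Dirac radii are $r_A$, $r_\pi$ and $r_1$, and $\tau_3=\pm1$ for a proton or neutron target. The three LECs $d_{\alpha,\beta,\eta}$ belong to pion photoproduction.

One-loop pion production is not new [11–13], and it provides checks on (3.7). At $Q^2=0$, with $y={\rm arccosh}(\nu/M)$ and $L=\ln(M/\lambda)$,

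$$
\begin{aligned}
\Lambda^2{\rm Re}\,\alpha&=\nu^2(d_\alpha-2L)-2q\nu y+M^2(\pi^2/4-y^2),\\
\Lambda^2{\rm Re}\,\beta&=d_\beta+g^2\big[2L-2+2qy/\nu+M^2(\pi^2/4-y^2)/\nu^2\big],\\
\Lambda^2{\rm Re}\,\eta&=-d_\eta\tau_3+g^2\big[2\pi M/\nu-\pi^2M^2/(2\nu^2)\big].
\end{aligned}\tag{3.8}
$$

These agree with the amplitudes of Fearing et al. [11], whose $F_1$ and $F_2$ contain $\alpha-(\beta+\eta)\vec q\cdot\vec k$ and $-\eta qk$. In terms of their constants,

$$
d_\alpha=\frac{2b_{21}^r+2b_{22}^r+b_{23}}g-\frac{(1+\kappa_v)\Lambda^2}{4m^2},\qquad d_\beta=\frac{2b_{22}^r+b_{23}}g,\qquad d_\eta=\frac{2b_{10}}g-\frac{\Lambda^2}{8m^2}.
$$

The $1/m^2$ shifts are the differences between their tree terms and the pseudovector Born terms. At threshold and finite $Q^2$, $\alpha$ and $\alpha_L$ reproduce the loop functions $\Xi_3$ and $\Xi_4$ of [12].

We now insert (3.5) into (2.3) and keep the first order. Only the real parts of the loop functions contribute to the antisymmetric tensor.

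For the pair $(x,y)$, the component $(\vec A^x\times\vec A^y)_z$ is the determinant of the $2\times2$ matrix $(1+\alpha-\beta kq_z)\mathbb 1-2G_\pi\vec q_\perp\vec q_\perp^{\,T}/D$. Also $(a^x,a^y)=\eta k(q_y,-q_x)$. Averaging over angles at $E=\nu$ gives

$$
\boxed{R_\parallel^{1\pi}=2q\,{\rm Re}\big[\alpha(1-U)-(G_\pi-1)U+\beta kV-\eta kW\big].}\tag{3.9}
$$

For the pair $(y,z)$, the terms other than $G_\pi-1$ are

$$
(\alpha-\beta kq_z)(1+t_zs_z)-\beta kq_y^2s_z+\alpha_L(1+q_ys_y)+\beta_L(q_z+kq_ys_y)+\eta kq_x^2s_z .
$$

Since $\langle q_ys_y\rangle=-U$ and $\langle q_x^2s_z\rangle=(W-V)/2$,

$$
\boxed{\begin{aligned}R_\perp^{1\pi}=q\,{\rm Re}\big[&\alpha(1+X)+\alpha_L(1-U)+(G_\pi-1)(X-U)\\&-\beta_LkU-\beta kY+\tfrac12(\eta-\beta)k(W-V)\big].\end{aligned}}\tag{3.10}
$$

### 3.3 Two-pion states

The threshold amplitude was studied in [14], but we need it at all energies. From (3.2), the tree amplitude for emitting pions $(a,\omega,\vec q\,)$ and $(b,-\omega,\vec q\,')$ is

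$$
T^{ab}(\vec q,\vec q\,';\omega)=-\frac i{2F^2}\Big\{\epsilon^{abc}\tau^c\Big(\omega+\frac{g^2\vec q\cdot\vec q\,'}\omega\Big)+\delta^{ab}\frac{g^2}{\omega}\,\vec\sigma\cdot(\vec q\times\vec q\,')\Big\}.\tag{3.11}
$$

We attach the photon to either pion by the rule of Section 3.1. There is no other leading graph, because the $\gamma3\pi$ vertex is anomalous and of higher order. With $\vec v_n=\vec q_n/E_n$ and $E_1+E_2=\nu$,

$$
\mathcal M^j=\frac{eg^2}{2F^2}\,\epsilon^{3ba}\,\vec\sigma\cdot\vec Z^j+\dots,\qquad \vec Z^j=\vec v_2\times\vec B_1^j-\vec v_1\times\vec B_2^j .\tag{3.12}
$$

The omitted terms are spin independent. Their isospin factors are $\delta^{ab}\tau^3-\delta^{3b}\tau^a$ and the same with $a\leftrightarrow b$. Both are orthogonal to $\epsilon^{3ab}$, so these terms drop out of (2.3). Including the Bose factor, $R^{2\pi}$ is the relevant component of $(2g^2/\Lambda^2)\int dE_1\,q_1q_2\langle\vec Z^i\times\vec Z^j\rangle$.

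If the same pion absorbs the photon in both factors, we use

$$
(\vec v\times\vec B^i)\times(\vec v\times\vec B^j)=\vec v\ \,\vec v\cdot(\vec B^i\times\vec B^j).
$$

Its average is $v^2/3$ times the leading-order expression.

The mixed terms factorize into the averages

$$
\langle q_mB^j_i\rangle=W\delta_{mj}\delta_{iz}-V\delta_{mz}\delta_{ij}\quad(j=x,y),\qquad
\langle q_mB_i^z\rangle={\rm diag}\Big(\frac{W-V}2,\frac{W-V}2,Y\Big).
$$

With $\Omega=(W_1W_2-V_1V_2)/(E_1E_2)$, they sum to $2\Omega$ for $R_\parallel$ and to $-\Omega$ for $R_\perp$. Therefore

$$
\boxed{\begin{aligned}
R_\parallel^{2\pi}&=\frac{4g^2}{\Lambda^2}\int_M^{\nu-M}dE_1\,q_1q_2\Big[\frac{v_2^2}3(1-2U_1)+\Omega\Big],\\
R_\perp^{2\pi}&=\frac{4g^2}{\Lambda^2}\int_M^{\nu-M}dE_1\,q_1q_2\Big[\frac{v_2^2}3(1+X_1-U_1)-\frac\Omega2\Big].
\end{aligned}}\tag{3.13}
$$

The only dependence of (3.9), (3.10) and (3.13) on the target is the counterterm $d_\eta\tau_3$. The two-loop terms are thus isoscalar.

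## 4. Results and discussion

### 4.1 Finite virtuality

By (H), the new constant cancels in

$$
\gamma_0(Q^2)-\gamma_0(0)=\frac{e^2g^2}{16\pi^3F^2}\int^\infty\frac{d\nu}{\nu^4}\big[R_\parallel(\nu,Q^2)-R_\parallel(\nu,0)\big].\tag{4.1}
$$

With (3.1) the integral converges and is the complete fifth-order result. The moments $\int d\nu\,R_{\parallel,\perp}/\nu^{2n}$ with $n\ge3$ are also fully predicted. Their fifth-order terms scale as $M^{4-2n}$, whereas the remainder is at most logarithmic.

In the proton–neutron difference, only $R^B$ and the $d_\eta$ term survive. Cutting the tensor (A.3) gives $qW=4\pi k\,{\rm Im}\int xJ_x^-$. The dispersion integral is therefore fixed by the $\nu^3$ coefficient of $k^2\int xJ_x^-$. We use

$$
J(\omega)-J(-\omega)=-\frac1{4\pi^2}\Big[\Big(1+\ln\frac{M^2}{\lambda^2}\Big)\omega-\frac{2\omega^3}{3M^2}+\dots\Big].
$$

Then $\Delta\gamma_0=\gamma_0(Q^2)-\gamma_0(0)$ obeys

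$$
\Delta\gamma_0^{p-n}=\Delta\gamma_0^{p-n}\Big|_{B}-\frac{e^2g^2d_\eta}{8\pi^3F^2\Lambda^2}\int_0^1dx\,x^2\Big[\ln\frac{M_x^2}{M^2}-\frac{2x^2Q^2}{3M_x^2}\Big].\tag{4.2}
$$

For small $Q^2$ the integral equals $-Q^2/(12M^2)$. At this order, the isovector $Q^2$ dependence is fixed by the Born terms and one photoproduction constant.

### 4.2 Chiral logarithms of the forward spin polarizability

At $Q^2=0$, introduce $u(E)=\int_M^Eq\,dE'$ and $\tilde u(E)=\int_M^Eu\,dE'$. Then

$$
qU=u/\nu,\qquad qV=\tilde u/\nu .\tag{4.3}
$$

For $M\to0$ this gives $U=E/2\nu$, $V=E^2/6\nu$ and $\Omega=1/6$. Consequently

$$
R_\parallel^{1\pi}\to\nu\,{\rm Re}\big(\alpha+\tfrac13\beta\nu^2-\tfrac23\eta\nu^2\big),\qquad R_\parallel^{2\pi}\to\frac{2g^2\nu^3}{9\Lambda^2}.
$$

Inserting (3.8), we find

$$
R_\parallel^{1\pi}+R_\parallel^{2\pi}\to\frac{\nu^3}{\Lambda^2}\Big[A\ln\frac{2\nu}\lambda-\frac{4g^2}9+d\Big],\quad A=-2+\frac{2g^2}3,\quad d=d_\alpha+\frac{d_\beta}3+\frac{2d_\eta\tau_3}3 .\tag{4.4}
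$$

No $\ln M$ remains, in agreement with (H).

To integrate, first choose $\lambda=M$. The integrand then depends on $M$ only through $\nu/M$ and through the running constants

$$
d_\alpha(M)=d_\alpha(m)-2\ln\mu,\qquad d_\beta(M)=d_\beta(m)+2g^2\ln\mu .
$$

Because these constants contain $\ln\mu$, we need their coefficients including the finite parts. Put $\ell=\ln(2N/M)$. From $\int_M^Nq\,d\nu/\nu^2=\ell-1$ and partial integration,

$$
\int_M^N\frac{d\nu}{\nu^2}\,2\Big(q-\frac u\nu\Big)=\ell-\frac12,\qquad \int_M^N\frac{d\nu}{\nu^4}\,2\tilde u=\frac13\Big(\ell-\frac{11}6\Big),
$$

up to terms that vanish for $M/N\to0$. For all other terms the asymptotic form (4.4) suffices. Up to a constant, $\Lambda^2$ times the integral is

$$
\frac A2\ell^2+\Big(d(m)-\frac{4g^2}9\Big)\ell+\Big(A\ell+1-\frac{11g^2}9\Big)\ln\mu .
$$

Substituting $\ell=\ln(2N/m)-\ln\mu$, the terms $\ln N\ln\mu$ cancel. The $M$-dependent part is

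$$
\Big(1-\frac{g^2}3\Big)\ln^2\mu+\Big(1-\frac{7g^2}9-d(m)\Big)\ln\mu .\tag{4.5}
$$

In the chiral limit, $R^B_\parallel$ contains a term $\rho\,\nu^3/(6m^2)$, derived in Appendix B. It adds $-\rho\ln\mu/(6m^2)$ to the integral. Including the known lower orders [2–4], we obtain

$$
\boxed{\begin{aligned}
\gamma_0=\frac{e^2g_{\pi N}^2}{96\pi^3m^2M^2}\Big\{&1-\frac\pi8\big[15+3\kappa_v+(6+\kappa_s)\tau_3\big]\mu-\rho\,\mu^2\ln\mu+C\mu^2\\
&+\frac{M^2}{\Lambda^2}\Big[(6-2g^2)\ln^2\mu+\Big(6-\frac{14}3g^2-6d(m)\Big)\ln\mu\Big]+o(\mu^2)\Big\},
\end{aligned}}\tag{4.6}
$$

with

$$
\begin{aligned}
\rho^p&=26+7\kappa_v+7\kappa_s+\kappa_p^2+\tfrac12\kappa_s(\kappa_s+2\kappa_v),\\
\rho^n&=4(1+\kappa_v-\kappa_s)+\kappa_n^2+\tfrac12\kappa_s(\kappa_s-2\kappa_v).
\end{aligned}\tag{4.7}
$$

The constants $C^{p,n}$ are independent of the quark mass and contain the new LECs, so chiral symmetry does not fix them.

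The terms of $\rho$ of degree zero and one in $\kappa$ are exactly the logarithms found in [4] from Feynman graphs. This checks the method. The quadratic terms come from one-loop graphs with two Pauli vertices, which lie beyond the order of [4]. The second line of (4.6) contains the two-loop result.

### 4.3 The longitudinal–transverse polarizability

Here we follow only the logarithms at $Q^2=0$ and $\nu\gg M$. Write $L_\nu=\ln(\nu/\lambda)$. Equation (3.6) gives

$$
{\rm Re}\,J_x^-\simeq-\frac{x\nu}{2\pi^2}L_\nu,\qquad {\rm Re}\,J_x^{-\prime}\simeq\frac{L_\nu-L}{4\pi^2x\nu}.
$$

The radii contain the known logarithms $\Lambda^2r_\pi^2\simeq-2L$ and $\Lambda^2r_1^2\simeq-2(1+5g^2)L$ [2,13]. Thus, for the real parts,

$$
\Lambda^2\alpha\simeq-2\nu^2L_\nu,\qquad\Lambda^2\alpha_L\simeq\nu^2\Big(\frac L3-2L_\nu\Big),\qquad\Lambda^2\beta\simeq2g^2L_\nu,\qquad\Lambda^2\beta_L\simeq g^2\nu\Big(2L_\nu-\frac L3\Big),
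$$

while $\eta$ has no logarithm. For real photons,

$$
1+X=\frac{2E-\nu}{2\nu}\Big[1+\frac{\nu-E}q\,{\rm arccosh}\frac EM\Big],\qquad Y\big|_{E=\nu}=\frac{q^2}{3\nu}.
$$

The one-pion cut becomes

$$
R_\perp^{1\pi}\simeq\nu\Big[\frac{\alpha+\alpha_L-\nu\beta_L}2-\frac{5\nu^2\beta}{12}\Big]\simeq\frac{\nu^3}{\Lambda^2}\Big[-\Big(2+\frac{11g^2}6\Big)L_\nu+\frac{1+g^2}6L\Big].
$$

In the two-pion cut only $X_1$ has a logarithm. With $z=E_1/\nu$,

$$
R_\perp^{2\pi}\simeq\frac{2g^2\nu^3}{3\Lambda^2}(L_\nu-L)\int_0^1dz\,(1-z)^2(2z-1)=-\frac{g^2\nu^3}{9\Lambda^2}(L_\nu-L).
$$

The sum is

$$
R_\perp^{1\pi}+R_\perp^{2\pi}\simeq\frac{\nu^3}{\Lambda^2}(A_\perp L_\nu+A_cL),\qquad A_\perp=-2-\frac{35g^2}{18},\qquad A_c=\frac16+\frac{5g^2}{18}.\tag{4.8}
$$

The term $A_c$ is the collinear logarithm allowed by (H). The Born part has none, since its pion-pole residue vanishes for a collinear massless pion.

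Integrating from $\nu\sim M$ to $N$ gives the double logarithm $-(A_\perp/2+A_c)L^2/\Lambda^2$. The remainder supplies at most one power of $L$. With the fourth-order term of [3,4],

$$
\boxed{\begin{aligned}
\delta_0=\frac{e^2g_{\pi N}^2}{192\pi^3m^2M^2}\Big\{&1+\frac\pi8\big[-3+\kappa_v+(4\kappa_s-6)\tau_3\big]\mu\\&+\frac{M^2}{\Lambda^2}\Big(10+\frac{25}3g^2\Big)\ln^2\mu+O(\mu^2\ln\mu)\Big\}.
\end{aligned}}\tag{4.9}
$$

The single logarithm also receives a collinear contribution from $\nu>N$, which we have not evaluated.

### 4.4 Size of the new terms

We use the parameters of [4]: $g=1.267$, $F=93$ MeV, $M=139.57$ MeV and $m=938.9$ MeV. In units of $10^{-4}\,{\rm fm}^4$, the terms are:

| Term | Proton | Neutron |
|---|---|---|
| $\gamma_0$, leading order | 4.45 | 4.45 |
| $\gamma_0$, double logarithm | 0.64 | 0.64 |
| $\gamma_0$, single logarithm in the second line of (4.6) | $0.18+0.73\,d^p$ | $0.18+0.73\,d^n$ |
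| $\gamma_0$, logarithm quadratic in $\kappa$ | 0.52 | 0.77 |
| $\delta_0$, leading order | 2.23 | 2.23 |
| $\delta_0$, double logarithm | 2.7 | 2.7 |

The preferred fit of [11] gives $d(m)\approx1+14\tau_3$, with an error of about 5 in the isovector part. With this value the LEC term dominates the fifth-order logarithms of $\gamma_0$. Since $C^{p,n}$ are free, no subset of fifth-order graphs can settle the disagreement with the measured $\gamma_0^p(0)$. The test of the theory at this order is (4.1).

For $\delta_0$, the one-loop terms of relative order $\mu^2$ are only $0.53$ and $-0.26$ [4]. Their smallness suggested that $\delta_0$ converges particularly well. The double logarithm is five to ten times larger in magnitude. The single logarithm and the constant may cancel part of it, but the one-loop series alone is no evidence that the fifth order is small.

## Appendix A. The one-loop production amplitude

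Loops without the photon only renormalize $M$ and $g/F$, because the nucleon vertex is then taken at zero energy transfer.

Otherwise the photon couples to a loop pion. The two ends of this pion line deliver isospins $c,d$ and four-momenta $l$ and $r=k-l$. They carry the weight $ie\epsilon^{3cd}[\![\,\cdots]\!]$, where

$$
[\![O]\!]=\frac1i\int\frac{d^dl}{(2\pi)^d}\,O\,\frac{(\vec l-\vec r\,)\cdot\vec\epsilon}{D_lD_r},\qquad D_l=M^2-l^2 .
$$

The contact terms are included by adding $-\epsilon_i/D_r$ for a factor $l_i$ and $+\epsilon_i/D_l$ for a factor $r_i$.

**Graphs with nucleon propagators.** Let $O_l=\vec\sigma\cdot\vec l\,\tau^c$, $O_r=\vec\sigma\cdot\vec r\,\tau^d$ and $O_q=\vec\sigma\cdot\vec q\,\tau^a$. The three orderings of the $g^3$ graphs combine as

$$
\frac{O_qO_rO_l}{\nu l_0}+\frac{O_rO_qO_l}{(l_0-\nu)l_0}-\frac{O_rO_lO_q}{\nu(l_0-\nu)}=\frac1\nu\Big\{\frac{[O_q,O_r]O_l}{l_0}+\frac{O_r[O_q,O_l]}{l_0-\nu}\Big\}.
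$$

Relabel $l\leftrightarrow r$ in the last term and add the Weinberg–Tomozawa graphs. The commutators then build up $T^{ad}=T^{ad}(\vec q,-\vec r;\nu)$ of (3.11):

$$
\delta\mathcal M=-\frac{eg}{2F}\,\epsilon^{3cd}\Big[\!\!\Big[\frac{T^{ad}O_l}{l_0+i0}+\frac{O_lT^{ad}}{-l_0+i0}\Big]\!\!\Big]+\text{bubble terms}.\tag{A.1}
$$

The isospin sum is $\epsilon^{3cd}\epsilon^{ade}\tau^e\tau^c=-2\delta^{3a}-iI^a$. The sign of $I^a$ reverses for the opposite order of the $\tau$ matrices. In the units of (3.5), the part proportional to $I^a$ is

$$
\frac1{2F^2}\Big\{\nu\,\vec\sigma\cdot\big[\vec\Sigma(\nu)-\vec\Sigma(-\nu)\big]-\frac{g^2}\nu\big[\vec\sigma\cdot\vec q\,\sigma^m\sigma^i\,\Pi^{mi}(\nu)-\sigma^i\sigma^m\,\vec\sigma\cdot\vec q\ \Pi^{mi}(-\nu)\big]\Big\}.\tag{A.2}
$$

Here $\Sigma^i=[\![l^i/l_0]\!]$ and $\Pi^{mi}=[\![r^ml^i/l_0]\!]$.

Introduce a Feynman parameter and shift $l\to l+xk$. The integral of $[(l_0+\omega)D_l]^{-1}$ is $-J(\omega)$. Partial integration replaces $2l^il^j/D_l^2$ by $\delta^{ij}/D_l$. With $J_x=J(x\nu;M_x^2)$,

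$$
\begin{aligned}
\vec\Sigma&=\vec\epsilon\,\Big[J_1-\int J_x\Big]+\vec k\;\vec k\cdot\vec\epsilon\int x(2x-1)J_x',\\
\Pi^{mi}&=\int\Big\{\big[xk^i\epsilon^m-(1-x)k^m\epsilon^i+(x-\tfrac12)\,\vec k\cdot\vec\epsilon\,\delta^{mi}\big]J_x+x(1-x)(2x-1)k^mk^i\,\vec k\cdot\vec\epsilon\,J_x'\Big\}.
\end{aligned}\tag{A.3}
$$

For a transverse photon, $\sigma^m\sigma^i\Pi^{mi}=-\sigma^i\sigma^m\Pi^{mi}=-i\vec\sigma\cdot\vec b\int J_x$. This yields the loop parts of $\alpha$, $\beta$ and $\eta$. The term $M/4\pi$ in $\eta$ removes the loop correction to $\kappa_v$, which $R^B$ already contains. For $\vec\epsilon=\hat z$ one obtains the integrals in $\alpha_L$ and $n$.

Using $d$-dimensional Pauli matrices changes only constants. These are absorbed in $d_\beta$ or cancel in $n(\nu,Q^2)-n(0,0)$.

**Bubble terms.** These involve only $[\![\vec l\,]\!]=h(Q^2)\,\vec{\tilde\epsilon}$ and its time component. Here $\tilde\epsilon$ is the Landau-gauge polarization, and $h$ is the tadpole at mass $M_x$, averaged over $x$, minus the tadpole at mass $M$.

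In the stereographic parametrization, the axial vertex carries the factor $(1+\pi^2/4F^2)^{-1}$. The resulting three-pion vertex gives $+h\,\vec\sigma\cdot\vec{\tilde\epsilon}/2F^2$. This cancels the off-shell remainder of the Weinberg–Tomozawa vertex, which carries $2\nu-l_0$ instead of $2\nu$.

The four-pion vertex adds $h/F^2$ to $G_\pi$. The Weinberg–Tomozawa vertex carrying both ends of the loop adds the same amount to the isovector Dirac form factor $F_1^V$.

**Counterterms.** Besides $r_\pi$ and $r_1$, there are three contact terms with isospin $I^a$:

$$
\nu^2\,\vec\sigma\cdot\vec\epsilon,\qquad \vec\sigma\cdot(\vec q\times\vec b),\qquad Q^2\,\vec\sigma\cdot\vec{\tilde\epsilon}.
$$

Chiral symmetry fixes the coefficient of the last one to be $-r_A^2/6$ [12]. The isoscalar photon adds only $\vec q\cdot\vec b$. The remaining counterterm produces neutral pions and does not interfere.

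For $\vec\epsilon=\hat z$, the form factors contribute

$$
(G_\pi-1)\,\vec\sigma\cdot\vec t\,\Big(s_z-\frac k{Q^2}\Big)+(F_1^V-1)\frac k{Q^2}\,\vec\sigma\cdot\vec q+\frac{\nu^2r_A^2}6\sigma_z .
$$

The $g^2$ loop in $F_1^V$ is the $\nu\to0$ limit of the term $n$, and must be counted only once. This gives $\beta_L$ and completes (3.7).

## Appendix B. Born terms in the chiral limit

Set $m=1$ and $M=Q=0$. Label the initial and final nucleon by $i$ and $f$, with momenta $p$ and $p'$. Put $\kappa_\pm=(\kappa_i\pm\kappa_f)/2$ and $z=p'\cdot k/p\cdot k$. The pseudovector Born amplitude is proportional to

$$
\bar\psi'\gamma_5\Big\{\not k\not\epsilon\Big[\frac{e_i+\kappa_i}{2\nu}-\frac{e_f+\kappa_f}{2\nu z}+\frac{\kappa_+}2\Big]+\kappa_-\not\epsilon+\frac{p'\cdot\epsilon}\nu\Big[\frac{\kappa_f\not k}{2z}+\frac{e_\pi}{1-z}-\frac{e_f}z\Big]\Big\}\psi .
$$

Use the normalized basis $\psi'=(\not p'+1)\not k\,w/(2\nu\sqrt z)$, where $w$ is a rest spinor. Write $z=1/(1+\nu\xi)$ with $0\le\xi\le2$, and put $\hat e=e_\pi-e_f\nu\xi$. The transverse momentum $\vec P$ of the final nucleon satisfies $P^2=z^2\nu^2\xi(2-\xi)$. The amplitude becomes $1/(2\sqrt z)$ times

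$$
z\big[\kappa_+\nu(\xi-1)-\hat e\big]\vec\sigma\cdot\vec\epsilon+\vec P\cdot\vec\epsilon\Big[\frac{\hat e\,\vec\sigma\cdot\vec P}{z\nu^2\xi}+\Big(\frac{\hat e}\nu-\kappa_+\Big)\sigma_z\Big]-i\kappa_-(\vec P\times\vec\epsilon\,)_z .
$$

Phase space is uniform in $z$, so (2.3) gives, for each charged channel,

$$
R_\parallel^B=\frac\nu2\int_0^2\frac{d\xi\,(\hat e-\kappa_+\nu)}{(1+\nu\xi)^3}\Big[(\xi-1)\hat e-\nu\kappa_+(\xi-1)^2-\nu\kappa_-\xi(2-\xi)\Big].\tag{B.1}
$$

Neutral channels carry an extra factor $1/2$. With $\bar\kappa=(\kappa_++2\kappa_-)/3$, six times the $\nu^3$ coefficient is:

| Channel | Contribution to $\rho$ |
|---|---|
| $\pi^+n$ | $24+18\bar\kappa+6\kappa_+(1+\bar\kappa)$ |
| $\pi^0p$ | $2+2\kappa_p+\kappa_p^2$ |
| $\pi^-p$ | $4-12\bar\kappa-4\kappa_++6\kappa_+\bar\kappa$ |
| $\pi^0n$ | $\kappa_n^2$ |

For the charged channels, $\kappa_+=\kappa_s/2$ and $\kappa_-=\tau_3\kappa_v/2$. Adding the two channels of each target gives (4.7).

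## Appendix C. The GDH sum rule at two loops

This check ties the two-pion cut to the one-pion cut. Consider the static theory at $Q^2=0$ without counterterms. Regulate it by Pauli–Villars subtractions on the pion lines, which preserve (4.3) and make all boundary terms vanish. The loop functions have the principal-value representations

$$
\alpha=\frac{4\nu^2}{\Lambda^2}\int dE\,\frac{q-u/E}{E^2-\nu^2},\qquad\beta=-\frac{4g^2}{\Lambda^2}\int\frac{dE\,u}{E(E^2-\nu^2)},\qquad\eta=\frac{4g^2}{\Lambda^2\nu}\int\frac{dE\,u}{E^2-\nu^2}.
$$

Insert these into $\int d\nu\,(R_\parallel^{1\pi}+R_\parallel^{2\pi})/\nu^2$ and put $S=E_1+E_2$. The $\alpha$ term is antisymmetric in $E_1,E_2$ and vanishes. The $v_2^2$ term of (3.13) is proportional to $\partial_1(u_1/S^2)$ and also vanishes. After symmetrization, the rest is

$$
\frac{2g^2}{\Lambda^2}\int dE_1dE_2\Big[-\frac{2u_1u_2}{E_1^2E_2^2}+\frac{2u_1u_2}{E_1E_2S^2}+\frac{4\tilde u_1u_2(2E_1+E_2)}{E_1^3S^3}\Big].
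$$

Integrate the last two terms by parts so that they multiply $\tilde u_1\tilde u_2$. With $P=E_1E_2$, their symmetrized kernels are

$$
\frac6{P^2S^2}+\frac{12}{PS^4}\qquad\text{and}\qquad\frac4{P^3}-\frac6{P^2S^2}-\frac{12}{PS^4}.
$$

All nonfactorizing terms cancel. The remaining $4\tilde u_1\tilde u_2/P^3$ is equivalent to $u_1u_2/P^2$. Since $\int dE\,u/E^2=4\pi^2J(0)$,

$$
\frac2\pi\int\frac{d\nu}{\nu^2}\,{\rm Im}f_\parallel=-\frac{e^2}{8\pi m^2}\Big(\frac{g^2mJ(0)}{F^2}\Big)^2 .
$$

The bracket is the one-loop anomalous magnetic moment of the proton, and minus that of the neutron. Its nonanalytic part is the familiar $-g^2mM/(8\pi F^2)$. This is the GDH sum rule with the correct coefficient.
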